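\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\R^{d \times d}_{\mathrm{sym}}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\toweakstar}{\overset{*}{\rightharpoonup}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\proofstep}[1]{\textit{#1}}
\renewcommand{\epsilon}{\varepsilon}
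\renewcommand{\phi}{\varphi}

\title[Lower semicontinuity in BD via the law of large numbers]{Lower semicontinuity in the space of functions of bounded deformation via the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Rindler's weak* lower semicontinuity theorem for symmetric-quasiconvex functionals of linear growth on $\BD(\Omega)$, including signed Carath\'eodory integrands and the boundary term. The singular part is estimated by iterating a single cut-off inequality and applying the law of large numbers. No information about the structure of singularities is needed, and the proof uses neither tangent measures, Young measures, nor Fourier analysis. It also applies when the integrand has only an upper recession function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^d$ be a bounded Lipschitz domain. The natural space of displacements in perfect plasticity is $\BD(\Omega)$, whose elements are the maps $u \in \Lrm^1(\Omega;\R^d)$ for which $Eu := (Du + Du^T)/2$ is a finite measure, see~\cite{TS80,ACD97}. We write $Eu = \Ecal u \, \Lcal^d + E^s u$ for the splitting of this measure into its absolutely continuous and singular parts.

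Early lower semicontinuity and relaxation results, such as~\cite{BCD98,BFT00}, concerned maps for which $E^s u$ consists of jumps. Arbitrary singular parts were first treated by Rindler~\cite{Rin11}, whose main result is the following.

\begin{theorem}[Rindler] \label{thm:main}
Suppose that $f \colon \cl{\Omega} \times \Sym \to \R$ has these properties:
\begin{itemize}
  \item[(i)] It is measurable in the first variable and continuous in the second.
  \item[(ii)] There is $M > 0$ such that $\abs{f(x,A)} \leq M(1+\abs{A})$ everywhere.
  \item[(iii)] For each $x \in \cl{\Omega}$ the function $h = f(x,\cdot)$ is symmetric-quasiconvex:
  \[
    h(A) \leq \fint_B h \bigl( A + \Ecal\psi(y) \bigr) \dd y
  \]
  whenever $B$ is a ball, $A \in \Sym$ and $\psi \in \Crm_c^\infty(B;\R^d)$.
  \item[(iv)] There is a continuous function $f^\infty$ on $\cl{\Omega} \times \Sym$ with $f(x_k,t_k A)/t_k \to f^\infty(x,A)$ for all $A$, all sequences $x_k \to x$ in $\cl{\Omega}$, and all $t_k \to \infty$.
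\end{itemize}
With $n_\Omega$ the inner unit normal and $u|_{\partial\Omega}$ the trace of $u \in \BD(\Omega)$, put
\begin{equation} \label{eq:F}
\begin{aligned}
  \Fcal(u) &:= \int_\Omega f(x,\Ecal u) \dd x
    + \int_\Omega f^\infty \Bigl( x, \frac{\di E^s u}{\di \abs{E^s u}} \Bigr) \dd \abs{E^s u} \\
  &\qquad + \int_{\partial\Omega} f^\infty \bigl( x, u|_{\partial\Omega} \odot n_\Omega \bigr) \dd \Hcal^{d-1}.
\end{aligned}
\end{equation}
Then $\Fcal(u) \leq \liminf_{j\to\infty} \Fcal(u_j)$ whenever $u_j \toweakstar u$ in $\BD(\Omega)$.
\end{theorem}

The difficulty lies at singular points. Quasiconvexity requires affine boundary values, and there $u$ is not close to an affine map. In~\cite{Rin11} this is overcome by taking iterated tangent Young measures, analyzing them through three rigidity arguments (one of which rests on the Mihlin multiplier theorem), and averaging over suitable parallelotopes.

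The shortest later route known to us is that of Arroyo-Rabasa, De~Philippis and Rindler~\cite{ADR20}. It combines Young measures with two substantial theorems: the polar of $E^s u$ has the form $a \odot b$ (De~Philippis--Rindler~\cite{DR16}), and $f^\infty(x,\cdot)$ has a supporting hyperplane at every such matrix (Kirchheim--Kristensen~\cite{KK16}). The structure theorem of~\cite{DR16} has recently been reproved for constant-rank constraints by means of weak-type estimates~\cite{AA26}, and for first-order constraints by means of the heat flow~\cite{GR26}.

Here we prove Theorem~\ref{thm:main} without examining the singularities at all. Besides textbook measure theory, we quote only the trace theorem, which is needed to define $\Fcal$, and the fact that quasiconvex functions are rank-one convex.

The idea is as follows. Let $f = h$ be independent of $x$, let $\gamma$ be the weak* limit of the energy measures of the $u_j$, and let $K$ be a compact Lebesgue-null subset of a ball $B$. Test the quasiconvexity of $h$ with $\phi u_j$, where the cut-off function $\phi$ equals $1$ near $K$. In the limit this gives
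\begin{equation} \label{eq:idea}
  \abs{B} \, h(A) \leq \int_B h(A + G(y)) \dd y + c, \qquad G := u \odot \nabla\phi,
\end{equation}
with $c$ close to $\gamma(K)$ if $\phi$ is close to $\ONE_K$. The cut-off error $G$ is not small, since its integral is close to $-Eu(K)$. But~\eqref{eq:idea} holds for \emph{every} $A$ with the same $G$ and $c$, and so it can be substituted into itself. After $N$ substitutions the error is a sum of $N$ independent copies of $G$, which by the law of large numbers differs from its mean by $o(N)$. Choosing $A$ to cancel that mean and dividing by $N$, we obtain
\[
  h^\infty(Eu(K)) \leq \gamma(K).
\]
This is the required lower bound for the singular part.

The argument really bounds $\limsup_{t \to \infty} h(t\,Eu(K))/t$, so the recession function need not exist as a limit; see Theorem~\ref{thm:lsc}. In~\cite[Section~6]{Rin11} such an extension was made conditional on a rank-one theorem for $\BD$. Results of this kind were later derived from~\cite{DR16}, under different hypotheses, in~\cite{KoR19,CFV20}.

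Several ingredients are borrowed. Differentiating the limit of the energy measures is the method of Fonseca and M\"uller~\cite{FM92}, the estimate for the absolutely continuous part is the usual one, and the boundary term is absorbed by extension by zero as in~\cite{KR10,Rin11}. That a concentration adds its energy to that of a fixed background is a principle in the spirit of Brezis and Lieb~\cite{BL83}; for linear growth see~\cite[Lemma~2.1]{GR26}, and compare the inequality for diffuse concentrations in~\cite{KRa19}. Repeated use of a Jensen inequality is familiar from the theory of laminates. Closer to our setting, the inequality $h(A+P) \leq h(A) + h^\infty(P)$ for $P$ in the wave cone is iterated in~\cite[Section~3]{ANV26}. What appears to be new is the iteration of~\eqref{eq:idea} with the cut-off error left in place, which makes the wave cone unnecessary.

Section~\ref{sc:setup} collects notation and standard facts. Section~\ref{sc:Jensen} contains the argument just described, and Section~\ref{sc:lsc} deduces the theorem. Some further consequences are noted in Section~\ref{sc:remarks}.

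\section{Setup and auxiliary results} \label{sc:setup}

\subsection{Notation and measure theory}

Matrices carry the Frobenius norm, and $a \odot b := (a \otimes b + b \otimes a)/2$. Balls are open. We write $\abs{B} = \Lcal^d(B)$, and the words \emph{null} and \emph{singular} refer to $\Lcal^d$. The singular part of a measure $\sigma$ is $\sigma^s$. A locally integrable function $a$, in particular a constant matrix, is identified with the measure $a\Lcal^d$.

Weak* convergence of finite measures on an open set $U$ is understood in duality with $\Crm_0(U)$. We use weak* compactness, inner regularity, and the Lebesgue--Besicovitch differentiation theorem~\cite[Theorem~2.22 and Corollary~2.23]{AFP00}. The latter says that for a Radon measure $\sigma$ and a positive Radon measure $m$, the density $g = \di\sigma/\di m$ satisfies
\begin{equation} \label{eq:diff}
  \lim_{r \downarrow 0} \frac{\abs{\sigma - g(x_0) m}(B(x_0,r))}{m(B(x_0,r))} = 0
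  \qquad\text{for $m$-a.e.\ $x_0$.}
\end{equation}

\subsection{Functions of bounded deformation}

The convergence $u_j \toweakstar u$ in $\BD(U)$ means that $u_j \to u$ in $\Lrm^1$ and $Eu_j \toweakstar Eu$. Equivalently, $u_j \to u$ in $\Lrm^1$ and $\sup_j \abs{Eu_j}(U) < \infty$. For $u \in \BD(U)$ and $\phi \in \Crm_c^\infty(U)$, the definition of $Eu$ gives
\begin{equation} \label{eq:product}
  E(\phi u) = \phi \, Eu + u \odot \nabla\phi, \qquad
  \int_U \phi \dd Eu = - \int_U u \odot \nabla\phi \dd x.
\end{equation}
By the trace theorem~\cite{TS80,Bab15}, the map $u \mapsto u|_{\partial\Omega}$ is linear and bounded from $\BD(\Omega)$, normed by $\|u\|_{\Lrm^1} + \abs{Eu}(\Omega)$, to $\Lrm^1(\partial\Omega,\Hcal^{d-1};\R^d)$. Moreover, the extension $\tilde u$ of $u$ by zero lies in $\BD(\R^d)$, with
\begin{equation} \label{eq:extension}
  E\tilde u = Eu \restrict \Omega + (u|_{\partial\Omega} \odot n_\Omega) \, \Hcal^{d-1} \restrict \partial\Omega.
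\end{equation}

\subsection{Integrands}

Let $h \colon \Sym \to \R$ be $L$-Lipschitz. Its \textbf{upper recession function}
\[
  h^\#(A) := \limsup_{t \to \infty} \frac{h(tA)}{t}
\]
is $L$-Lipschitz and positively $1$-homogeneous. Given a $\Sym$-valued measure $\sigma = a \Lcal^d + p \, m$, where $m \geq 0$ is singular, we define the signed measure
\[
  h[\sigma] := h(a) \, \Lcal^d + h^\#(p) \, m.
\]
By homogeneity the choice of $m$ is immaterial. Using the same $m$ for two measures $\sigma$ and $\tau$, we see that
\begin{equation} \label{eq:Lip}
  \bigl| h[\sigma] - h[\tau] \bigr| \leq L \abs{\sigma - \tau} \qquad\text{as measures.}
\end{equation}

\subsection{Symmetric quasiconvexity}

The next two lemmas are well known. The second is usually deduced from Reshetnyak's continuity theorem, but a direct proof is short.

\begin{lemma} \label{lem:Lip}
A continuous symmetric-quasiconvex function $h$ with $\abs{h(A)} \leq M(1+\abs{A})$ is Lipschitz with constant $dM$.
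\end{lemma}

\begin{proof}
The function $X \mapsto h((X+X^T)/2)$ is quasiconvex on $\R^{d \times d}$, hence convex along rank-one lines~\cite[Theorem~5.3]{Dac08}. So $t \mapsto h(A + t\, \ee_i \odot \ee_k)$ is convex and at most $M(1+\abs{A}+\abs{t})$, which forces it to be $M$-Lipschitz. Finally, each $P \in \Sym$ equals $\sum_{i,k} P_{ik} \, \ee_i \odot \ee_k$, and $\sum_{i,k} \abs{P_{ik}} \leq d\abs{P}$.
\end{proof}

\begin{lemma} \label{lem:test}
Let $h$ be symmetric-quasiconvex and $L$-Lipschitz. If $\psi \in \BD(B)$ has compact support in the ball $B$, then $\abs{B} \, h(A) \leq h[A + E\psi](B)$ for all $A \in \Sym$.
\end{lemma}

\begin{proof}
Let $\rho_r \geq 0$ be standard mollifiers supported in $B(0,r)$. For small $r$ we may test quasiconvexity with $\rho_r \star \psi$, so it is enough to show that
\begin{equation} \label{eq:moll}
  \limsup_{r \downarrow 0} \int_B h(A + \rho_r \star \sigma) \dd x \leq h[A + \sigma](B)
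\end{equation}
for every finite $\Sym$-valued measure $\sigma$ on $B$. Both sides are $L$-Lipschitz in $\sigma$ for the total variation norm. Approximating the polar of $\sigma^s$ by simple functions and using inner regularity, we may thus assume that $\sigma = a + \sum_{i=1}^n P_i m_i$. Here $a \in \Lrm^1$, the $P_i$ are constant matrices, and the $m_i \geq 0$ are carried by disjoint compact null sets $K_i \subset B$. On the left of~\eqref{eq:moll} we may also replace $\rho_r \star a$ by its $\Lrm^1$-limit $a$.

Given $\delta > 0$, choose $C$ with $h(tP_i) \leq t(h^\#(P_i) + \delta) + C$ for all $t \geq 0$ and all $i$. For small $r$ the $r$-neighborhoods of the $K_i$ are disjoint subsets of $B$. On the $i$th of them the integrand is at most
\[
  (h^\#(P_i) + \delta) \, \rho_r \star m_i + C + L\abs{A+a},
\]
and outside their union it equals $h(A+a)$. Their volumes tend to zero, so the upper limit is at most $\int_B h(A+a) \dd x + \sum_i (h^\#(P_i) + \delta) \, m_i(B)$. Let $\delta \downarrow 0$.
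\end{proof}

\section{Jensen-type inequalities} \label{sc:Jensen}

In this section the integrand does not depend on $x$ and the ball $B$ is fixed.

\begin{theorem}[Jensen-type inequalities] \label{thm:Jensen}
Let $h$ be symmetric-quasiconvex and $L$-Lipschitz. Suppose that $u_j \toweakstar u$ in $\BD(B)$ and that $h[Eu_j] \toweakstar \gamma$ on $B$. Then
\begin{align}
  \abs{B} \, h(A) &\leq \gamma(B) + L \abs{Eu - A}(B) \qquad\text{for all $A \in \Sym$,} \label{eq:J_reg} \\
  h^\#(E^s u(B)) &\leq \gamma^s(B). \label{eq:J_sing}
\end{align}
\end{theorem}

We keep these hypotheses throughout the section. After passing to a subsequence we also have $\abs{Eu_j} \toweakstar \lambda$ for a finite measure $\lambda$ on $B$.

\subsection{The cut-off estimate}

Both inequalities come from the next lemma, the first with $w = u$ and the second with $w = 0$.

\begin{lemma} \label{lem:cutoff}
Let $K \subset B$ be compact and let $\phi \in \Crm_c^\infty(B;[0,1])$ equal $1$ near $K$. For $A \in \Sym$ and $w \in \BD(B)$ put $\tau := A - \phi \, Ew + (u-w) \odot \nabla\phi$. Then
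\begin{equation} \label{eq:cutoff}
  \abs{B} \, h(A) \leq \gamma(K) + L\abs{\tau}(K) + h[\tau](B \setminus K) + L \int_{B \setminus K} \phi \dd \lambda.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:product}, the maps $\psi_j := \phi (u_j - w)$ satisfy
\[
  A + E\psi_j = \phi \, Eu_j + \tau + (u_j - u) \odot \nabla\phi.
\]
The last term tends to zero in $\Lrm^1$, so Lemma~\ref{lem:test} and~\eqref{eq:Lip} give
\[
  \abs{B} \, h(A) \leq \liminf_{j\to\infty} h[\phi \, Eu_j + \tau](B).
\]
Again by~\eqref{eq:Lip}, we have the two inequalities of measures
\begin{align*}
  h[\phi \, Eu_j + \tau] &\leq h[Eu_j] + L\abs{\tau} &&\text{on $\{\phi = 1\}$,} \\
  h[\phi \, Eu_j + \tau] &\leq h[\tau] + L \phi \abs{Eu_j} &&\text{on $B$.}
\end{align*}
Take $\eta \in \Crm_c(B;[0,1])$ supported in $\{\phi = 1\}$. Integrate $\eta$ against the first inequality and $1-\eta$ against the second, add, and let $j \to \infty$. Since $\eta$ and $(1-\eta)\phi$ belong to $\Crm_c(B)$, we get
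\[
  \abs{B} \, h(A) \leq \int_B \eta \dd \bigl( \gamma + L\abs{\tau} \bigr)
    + \int_B (1-\eta) \dd \bigl( h[\tau] + L \phi \lambda \bigr).
\]
Now let $\eta \to \ONE_K$ pointwise and use dominated convergence.
\end{proof}

\subsection{The regular inequality}

\begin{proof}[Proof of~\eqref{eq:J_reg}]
Take $w = u$, so that $\tau = A - \phi \, Eu$ and $\abs{\tau}(K) = \abs{Eu - A}(K)$. By~\eqref{eq:Lip}, the last two terms of~\eqref{eq:cutoff} add up to at most
\[
  \bigl( \abs{h(A)} \Lcal^d + L\abs{Eu} + L\lambda \bigr)(B \setminus K).
\]
The claim follows on letting $K$ increase to $B$.
\end{proof}

\subsection{The singular inequality}

The following lemma is the key step. It involves no convexity assumption.

\begin{lemma}[Iteration] \label{lem:iteration}
Let $h$ be $L$-Lipschitz, $G \in \Lrm^1(B;\Sym)$ and $c \in \R$. If
\begin{equation} \label{eq:one_step}
  \abs{B} \, h(A) \leq \int_B h(A + G(y)) \dd y + c \qquad\text{for all $A \in \Sym$,}
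\end{equation}
then $h^\# \bigl( -\int_B G \dd y \bigr) \leq c$.
\end{lemma}

\begin{proof}
Divide~\eqref{eq:one_step} by $\abs{B}$ and apply it repeatedly to its own integrand. By induction on $N \in \N$,
\[
  h(A) \leq \fint_{B^N} h \bigl( A + G(y_1) + \dots + G(y_N) \bigr) \dd y + \frac{Nc}{\abs{B}}.
\]
Let $P := -\fint_B G \dd y$ and choose $A = NP$. Then
\begin{equation} \label{eq:N_steps}
  \frac{h(NP)}{N} \leq \frac{h(0)}{N}
    + L \fint_{B^N} \biggl| \frac{1}{N} \sum_{i=1}^N (G(y_i) + P) \biggr| \dd y + \frac{c}{\abs{B}}.
\end{equation}
The averaged integral tends to zero by the law of large numbers. Indeed, for $\delta > 0$ we can split the mean-zero function $G + P$ as $G_1 + G_2$, where $G_1$ is bounded with mean zero and $\fint_B \abs{G_2} \dd y \leq \delta$. The functions $G_1(y_i)$ are orthogonal in $\Lrm^2(B^N)$, so the averaged integral is at most $N^{-1/2} \|G_1\|_\infty + \delta$.

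As $h$ is Lipschitz, the upper limit defining $h^\#(P)$ can be taken along the integers. Hence~\eqref{eq:N_steps} yields $h^\#(P) \leq c/\abs{B}$, and we multiply by $\abs{B}$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:J_sing}]
Apply Lemma~\ref{lem:cutoff} with $w = 0$ and a compact \emph{null} set $K \subset B$. Then $\tau = A + G$ with $G := u \odot \nabla\phi \in \Lrm^1$, so neither $\abs{\tau}$ nor $h[\tau]$ charges $K$. Thus~\eqref{eq:cutoff} is precisely~\eqref{eq:one_step} with $c := \gamma(K) + L\int_{B \setminus K} \phi \dd\lambda$, and $G$ and $c$ do not depend on $A$. Lemma~\ref{lem:iteration} and~\eqref{eq:product} give
\[
  h^\# \biggl( \int_B \phi \dd Eu \biggr) \leq \gamma(K) + L \int_{B \setminus K} \phi \dd \lambda.
\]
Letting $\phi \to \ONE_K$ pointwise, we arrive at
\[
  h^\#(Eu(K)) \leq \gamma(K).
\]
Finally, take a Borel null set $Z \subset B$ carrying both $E^s u$ and $\gamma^s$. By inner regularity there are compact sets $K_n \subset Z$ with $Eu(K_n) \to E^s u(B)$ and $\gamma(K_n) \to \gamma^s(B)$, and~\eqref{eq:J_sing} follows.
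\end{proof}

\section{Lower semicontinuity} \label{sc:lsc}

It remains to freeze the variable $x$ and to differentiate. Under (i)--(iii), all the functions $f(x,\cdot)$ are Lipschitz with constant $L := dM$, by Lemma~\ref{lem:Lip}. We write $f^\#(x,\cdot)$ for the upper recession function of $f(x,\cdot)$.

\begin{theorem}[Lower semicontinuity] \label{thm:lsc}
Let $f$ satisfy (i)--(iii) of Theorem~\ref{thm:main} and the following condition:
\begin{itemize}
  \item[(iv$'$)] For all $x_0 \in \cl{\Omega}$ and $\epsilon > 0$ there are $\delta, R > 0$ such that
  \[
    \abs{f(x,A) - f(x_0,A)} \leq \epsilon \abs{A}
    \qquad\text{if $x \in \cl{\Omega} \cap B(x_0,\delta)$ and $\abs{A} \geq R$.}
  \]
\end{itemize}
Define $\Fcal$ by~\eqref{eq:F} with $f^\#$ in place of $f^\infty$. Then $\Fcal(u) \leq \liminf_{j\to\infty} \Fcal(u_j)$ whenever $u_j \toweakstar u$ in $\BD(\Omega)$.
\end{theorem}

Condition (iv$'$) makes $f^\#$ continuous on $\cl{\Omega} \times \Sym$, so $\Fcal$ is well defined.

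\begin{proof}
\proofstep{Step~1: The limit measure.}
Extend $u_j$ and $u$ by zero without changing notation, and set $f(x,\cdot) := 0$ for $x \notin \cl{\Omega}$. By the trace theorem, $u_j \toweakstar u$ in $\BD(\R^d)$. By~\eqref{eq:extension}, the measures
\[
  \mu_j := f(x,\Ecal u_j) \, \Lcal^d + f^\# \Bigl( x, \frac{\di E^s u_j}{\di \abs{E^s u_j}} \Bigr) \abs{E^s u_j}
\]
on $\R^d$ satisfy $\mu_j(\R^d) = \Fcal(u_j)$, and by~(ii) their total variations are bounded. Pass to a subsequence along which $\Fcal(u_j)$ tends to its lower limit, $\mu_j \toweakstar \mu$, and $\abs{Eu_j} \toweakstar \lambda$. All these measures are supported in the compact set $\cl{\Omega}$, so $\Fcal(u_j) \to \mu(\R^d)$.

Put $m := \abs{E^s u} + \abs{\mu^s} + \lambda^s$. We will show that
\begin{align}
  f(x_0,\Ecal u(x_0)) &\leq \frac{\di\mu}{\di\Lcal^d}(x_0) &&\text{for $\Lcal^d$-a.e.\ $x_0 \in \Omega$,} \label{eq:goal_reg} \\
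  f^\# \Bigl( x_0, \frac{\di E^s u}{\di m}(x_0) \Bigr) &\leq \frac{\di\mu^s}{\di m}(x_0) &&\text{for $m$-a.e.\ $x_0 \in \cl{\Omega}$.} \label{eq:goal_sing}
\end{align}
Integrating these with respect to $\Lcal^d$ and $m$, and using~\eqref{eq:extension} once more, gives $\Fcal(u) \leq \mu(\R^d)$, as required.

\proofstep{Step~2: Freezing $x$.}
Fix $x_0 \in \cl{\Omega}$ and $\epsilon > 0$, take $\delta$ and $R$ from~(iv$'$), and set
\[
  h := f(x_0,\cdot), \qquad \omega_R(x) := \max_{\abs{A} \leq R} \abs{f(x,A) - h(A)}.
\]
The function $\omega_R$ is bounded and measurable. For $x \in \cl{\Omega} \cap B(x_0,\delta)$ and all $A$,
\[
  h(A) \leq f(x,A) + \epsilon\abs{A} + \omega_R(x), \qquad
  h^\#(A) \leq f^\#(x,A) + \epsilon\abs{A}.
\]
Outside $\cl{\Omega}$, where $Eu_j$ vanishes, these inequalities still hold for $A = 0$. Therefore
\[
  h[Eu_j] \leq \mu_j + \epsilon\abs{Eu_j} + \omega_R \Lcal^d \qquad\text{on $B_r := B(x_0,r)$, $r < \delta$.}
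\]
Along a further subsequence, which leaves $\mu$ and $\lambda$ unchanged, $h[Eu_j] \toweakstar \gamma$ on $B_r$. Then $\gamma \leq \mu + \epsilon\lambda + \omega_R \Lcal^d$, and in particular $\gamma^s \leq \mu^s + \epsilon m$. Theorem~\ref{thm:Jensen} now gives, for all $r < \delta$ and all $A$,
\begin{align}
  \abs{B_r} \, f(x_0,A) &\leq \mu(B_r) + \epsilon\lambda(B_r) + \int_{B_r} \omega_R \dd x + L\abs{Eu - A}(B_r), \label{eq:ball_reg} \\
  f^\#(x_0,E^s u(B_r)) &\leq \mu^s(B_r) + \epsilon \, m(B_r). \label{eq:ball_sing}
\end{align}

\proofstep{Step~3: Differentiation.}
Divide~\eqref{eq:ball_sing} by $m(B_r)$, let $r \downarrow 0$, and then let $\epsilon \downarrow 0$. Since $f^\#(x_0,\cdot)$ is continuous and positively $1$-homogeneous, \eqref{eq:diff} yields~\eqref{eq:goal_sing}.

Next, at $\Lcal^d$-almost every $x_0 \in \Omega$ the relation~\eqref{eq:diff}, with $\Lcal^d$ as reference measure, holds for $\mu$, $\lambda$, $Eu$, and for each function $f(\cdot,A)$ such that $A$ has rational entries. At such a point $\fint_{B_r} \omega_R \dd x \to 0$ for every $R$. Indeed, if finitely many rational matrices $A_i$ form a $\theta$-net of $\{\abs{A} \leq R\}$, then
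\[
  \omega_R(x) \leq 2L\theta + \sum_i \abs{f(x,A_i) - f(x_0,A_i)},
\]
and $\theta > 0$ is arbitrary. Choose $A = \Ecal u(x_0)$ in~\eqref{eq:ball_reg}, divide by $\abs{B_r}$, and let $r \downarrow 0$ to get
\[
  f(x_0,\Ecal u(x_0)) \leq \frac{\di\mu}{\di\Lcal^d}(x_0) + \epsilon \, \frac{\di\lambda}{\di\Lcal^d}(x_0).
\]
Letting $\epsilon \downarrow 0$ proves~\eqref{eq:goal_reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (iv) we have $f^\# = f^\infty$, so we only need to check~(iv$'$). If it failed for some $x_0$ and $\epsilon$, there would be $x_k \to x_0$, $t_k \to \infty$ and matrices $P_k \to P$ of norm one with
\[
  \abs{f(x_k,t_k P_k) - f(x_0,t_k P_k)} > \epsilon t_k.
\]
But by (iv) and the uniform Lipschitz bound, $f(x_k,t_k P_k)/t_k$ and $f(x_0,t_k P_k)/t_k$ both tend to $f^\infty(x_0,P)$, a contradiction.
\end{proof}

\section{Concluding remarks} \label{sc:remarks}

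Theorem~\ref{thm:Jensen} also contains the singular Jensen inequality for Young measures, which is what the rigidity analysis of~\cite{Rin11} is designed to prove. Suppose that $u_j \toweakstar u$ in $\BD(\Omega)$ and that $(Eu_j)$ generates the generalized Young measure $(\nu_x,\lambda_\nu,\nu_x^\infty)$, in the notation of that paper. Let $h$ be continuous, symmetric-quasiconvex and positively $1$-homogeneous. In $\Omega$ we then have $E^s u = \langle \mathrm{id},\nu_x^\infty \rangle \lambda_\nu^s$ and $\gamma^s = \langle h,\nu_x^\infty \rangle \lambda_\nu^s$. Differentiating~\eqref{eq:J_sing} with respect to $\lambda_\nu^s$ gives
\[
  h \bigl( \langle \mathrm{id},\nu_x^\infty \rangle \bigr) \leq \langle h,\nu_x^\infty \rangle
  \qquad\text{for $\lambda_\nu^s$-a.e.\ $x \in \Omega$.}
\]

In Lemma~\ref{lem:test} and Section~\ref{sc:Jensen}, the operator $E$ enters only through~\eqref{eq:product} and the fact that it commutes with mollification. Theorem~\ref{thm:Jensen} therefore holds, with the same proof, for every operator $\mathbb{A} = \sum_{k=1}^d A_k \partial_k$ with constant matrix coefficients. One assumes that $u_j \to u$ in $\Lrm^1$ with $\mathbb{A}u_j$ bounded in total variation, and that $h$ is Lipschitz and satisfies the inequality in~(iii) with $\mathbb{A}\psi$ in place of $\Ecal\psi$. Neither ellipticity nor a constant-rank condition is required.

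For the full gradient, Lemma~\ref{lem:Lip} and the trace theorem have their usual counterparts, so Section~\ref{sc:lsc} applies as well. This proves the weak* lower semicontinuity theorem in $\BV$ for integrands $f(x,\nabla u)$, cf.~\cite{AD92,FM93,KR10}, without Alberti's rank-one theorem and without the rigidity argument that replaces it in~\cite{Rin12}.

\end{document}
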